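# Cauchy biorthogonal polynomials: a short proof of interlacing and total nonnegativity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bertola, Gekhtman and Szmigielski proved that the biorthogonal polynomials of a totally positive kernel on the half-line have positive simple zeros. For the kernel $1/(x+y)$ they proved that the recurrence matrices are totally nonnegative and oscillatory, and deduced that the zeros interlace. We give a short proof of all these statements by reversing that deduction. A pointwise three-term relation gives real, simple, interlacing zeros in one induction. The same induction supplies the positivity needed to factor the recurrence matrices into bidiagonal ones. No Chebyshev systems, Wronskians or theorems about totally positive matrices are used.

## 1. Statements

Let $S,T\subseteq\mathbb R$ be intervals. Let $K$ be a Borel function on $S\times T$ that is *totally positive*:
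$$\det[K(x_i,y_j)]_{i,j=1}^n>0\qquad\text{whenever } n\ge1,\quad x_1<\dots<x_n,\quad y_1<\dots<y_n .$$
A pair $(\alpha,\beta)$ of positive $\sigma$-finite Borel measures on $S$ and $T$ is *admissible* if both have infinite support and
$$\langle f,g\rangle=\iint f(x)g(y)K(x,y)\,d\alpha(x)\,d\beta(y)$$
converges absolutely for all polynomials $f,g$. The setting of [BGS] is a special case, with $S=T=(0,\infty)$. We do not need its Hilbert space hypotheses.

The *left* and *right polynomials* of the pair are the monic polynomials $p_n(x)$ and $q_n(y)$ of degree $n$ with $\langle p_m,q_n\rangle=h_n\delta_{mn}$. Lemma 1 shows that they exist, that they are unique, and that $h_n>0$. Multiplication by $x$ and by $y$, in the bases $p_n/\sqrt{h_n}$ and $q_n/\sqrt{h_n}$, is given by the matrices
$$X_{ij}=\frac{\langle xp_i,q_j\rangle}{\sqrt{h_ih_j}},\qquad Y_{ij}=\frac{\langle p_j,yq_i\rangle}{\sqrt{h_ih_j}}\qquad(i,j\ge0).$$
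We write $A_N$ for the leading $N\times N$ block of a matrix $A$.

**Theorem A.** *For every totally positive kernel and every admissible pair:*

1. *The zeros of $p_n$ are real and simple, and lie in the interior of the convex hull of $\operatorname{supp}\alpha$. In particular, they are positive if $S=(0,\infty)$.*
2. *The zeros of $p_n$ and $p_{n+1}$ strictly interlace, and $(p_n)$ is a Sturm sequence: $p_{n+1}(t)=0$ implies $p_n(t)p_{n+2}(t)<0$.*
3. *$p_n(x)=\det(x-X_n)$ for $n\ge1$.*

*The same holds for $q_n$, $\beta$ and $Y$.*

Call a matrix *positive bidiagonal* if its diagonal and first subdiagonal entries are positive and all other entries vanish. Let $H$ be the matrix with ones on and below the diagonal and zeros above it. Write $\alpha(f)=\int f\,d\alpha$ and $\beta(g)=\int g\,d\beta$.

**Theorem B.** *Let $K(x,y)=1/(x+y)$ on $(0,\infty)^2$. For every admissible pair:*

1. *$\alpha(p_n)>0$ for all $n$.*
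2. *$X=LBHM^{\mathsf T}$ with $L,B,M$ positive bidiagonal.*
3. *Every $X_N$ is totally nonnegative (all its minors are $\ge0$) and oscillatory (in addition, all minors of some power are $>0$).*
4. *For $n\ge1$, with $p_{-1}=0$, there is a four-term recurrence*
$$x\left(\frac{p_n}{\alpha(p_n)}-\frac{p_{n-1}}{\alpha(p_{n-1})}\right)\in\operatorname{span}\{p_{n-2},p_{n-1},p_n,p_{n+1}\}.$$

*The same holds for $q_n$, $\beta$ and $Y$.*

Exchanging $(x,\alpha)$ with $(y,\beta)$ preserves the hypotheses, so it suffices to treat $p_n$ and $X$.

Two results are called "main theorem" in [BGS]: Theorem 2.5 on the zeros and Theorem 3.1 on total nonnegativity (arXiv numbering). They are contained in A(1) and B(3). Theorems A and B also contain the interlacing Theorem 3.2, Proposition 3.1, and Corollaries 3.1 and 4.2 of that paper. We do not treat its Christoffel–Darboux, Hermite–Padé and Riemann–Hilbert formulas.

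## 2. Earlier proofs and what is new

**Zeros.** In [BGS], A(1) is proved with Chebyshev systems. Interlacing is proved there for the Cauchy kernel, from B(3) and the Gantmacher–Krein spectral theorem. Related results on zeros are due to Kershaw [K], Ercolani and McLaughlin [EM], and Mehta [M]. Fidalgo, López Lagomasino and Medina Peralta [FLM] treat the Cauchy case through Nikishin systems.

The simplest earlier argument that I know is due to Duits, Geudens and Kuijlaars [DGK, §3]. It is written for the exponential kernel but carries over to the present setting. It has three stages:

- Exclude non-real and double zeros by multiplying the measure by $(x-a)^2+b^2$.
- Show in the same way that no nontrivial combination of $p_n$ and $p_{n+1}$ has a real double zero, so that their Wronskian does not vanish.
- Deduce interlacing from the sign of the Wronskian.

Kozhan and Vaktnäs [KV], building on [HV], turn this method into general criteria and locate the zeros using linear factors. So the statement of Theorem A is within reach of known methods.

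**Total nonnegativity.** The only earlier proof of B(3) that I know is the one in [BGS]. It first proves total positivity of the whole bimoment matrix, using Fekete's criterion, and applies two theorems of Cryer to its triangular factors. It proves B(1) by a second multiple-integral computation with a bordered Cauchy determinant. It then manipulates the Gauss factors of $X$ and $Y$ and invokes the Gantmacher–Krein oscillation criterion.

**What is new.** The contribution is the proof, which is simpler in three places.

1. We use the *sign* of $h_n$ for the measure $(x-t)^2\alpha$, where [DGK] and [KV] use only nondegeneracy. This gives the Sturm relation (4) directly. The usual induction for orthogonal polynomials then replaces all three stages above.
2. We deduce B(1) from that induction through the identity (7). The second multiple integral and the bordered determinant disappear.
3. We read off B(2) by pairing two auxiliary families of polynomials with integral $1$. The theorems of Fekete, Cryer and Gantmacher–Krein are not needed, nor is total positivity of the bimoment matrix.

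Beyond elementary algebra and integration, the proofs of Theorems A and B quote only the Vandermonde and Cauchy determinants and the Cauchy–Binet formula.

Several ingredients are borrowed. Lemma 1 is Andréief's classical computation, also used in [BGS]. Lemma 2 is Christoffel's classical argument. A factorization of the shape B(2), and the use of the measures $x\alpha$ and $y\beta$, appear in [BGS]. Bidiagonal factors of banded recurrence matrices are obtained from Christoffel transforms in, for example, [BFM].

## 3. Two lemmas

**Lemma 1.** *For every admissible pair, $p_n$ and $q_n$ exist and are unique, and $h_n>0$.*

*Proof.* For polynomials $f_1,\dots,f_n$ and $g_1,\dots,g_n$ we have
$$\det[\langle f_i,g_j\rangle]=\iint\limits_{\substack{x_1<\dots<x_n\\ y_1<\dots<y_n}}\det[f_i(x_k)]\,\det[K(x_k,y_l)]\,\det[g_j(y_l)]\;d\alpha^n\,d\beta^n. \tag{1}$$
Indeed, expanding the three determinants and integrating over all of $S^n\times T^n$ gives the sum over permutations
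$$\sum_{\sigma,\tau,\rho}\operatorname{sgn}(\sigma\tau\rho)\prod_k\langle f_{\sigma(k)},g_{\rho\tau(k)}\rangle=(n!)^2\det[\langle f_i,g_j\rangle].$$
The integrand is symmetric in the $x_k$ and in the $y_l$, and vanishes if two $x_k$ or two $y_l$ coincide. This proves (1).

Take $f_i=x^{i-1}$ and $g_j=y^{j-1}$. All three determinants in the integrand are positive. The region has positive measure because the supports are infinite. Hence $D_n=\det[\langle x^i,y^j\rangle]_{0\le i,j<n}>0$.

The linear conditions $\langle p_n,y^j\rangle=0=\langle x^j,q_n\rangle$ for $j<n$ therefore determine unique monic $p_n$ and $q_n$. A unitriangular change of bases gives $D_n=h_0\cdots h_{n-1}$, so every $h_n$ is positive. ∎

By biorthogonality, $\langle p_n,g\rangle=h_n=\langle f,q_n\rangle$ for all monic $f,g$ of degree $n$. Also, every polynomial $f$ has the expansion
$$f=\sum_k\frac{\langle f,q_k\rangle}{h_k}\,p_k. \tag{2}$$

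Let $w\neq0$ be a polynomial that is nonnegative on $\operatorname{supp}\alpha$. Then $(w\alpha,\beta)$ is again admissible, with pairing $\langle wf,g\rangle$. Denote its left polynomials and constants by $p_n^w$ and $h_n^w$.

**Lemma 2.** *If $w$ has degree $d$, then*
$$w\,p_n^w=c_0p_n+c_1p_{n+1}+\dots+c_dp_{n+d}, \tag{3}$$
*where $c_0>0$ and $c_d$ is the leading coefficient of $w$.*

*Proof.* Apply (2). The number $\langle wp_n^w,q_k\rangle$ is $0$ for $k<n$. For $k=n$ it is $h_n^w$, which is positive by Lemma 1. Comparing leading coefficients gives $c_d$. ∎

## 4. Proof of Theorem A

Fix $t\in\mathbb R$, take $w=(x-t)^2$ in (3), and put $x=t$. This gives
$$p_{n+2}(t)+c_1\,p_{n+1}(t)+c_0\,p_n(t)=0,\qquad c_0>0. \tag{4}$$
The coefficients depend on $n$ and $t$, but only the sign of $c_0$ matters.

**Reality, simplicity and interlacing.** We show by induction that $p_n$ has $n$ distinct real zeros $\xi_1,\dots,\xi_n$, and that for some real $b$,
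$$\varphi(x):=\frac{p_{n+1}(x)}{p_n(x)}=x-b-\sum_{k=1}^n\frac{r_k}{x-\xi_k},\qquad\text{with all } r_k>0. \tag{5}$$
This is trivial for $n=0$. Suppose it holds for $n$. On each of the $n+1$ open intervals cut out by the $\xi_k$, we have $\varphi'>0$, and $\varphi$ runs from $-\infty$ to $+\infty$. So $p_{n+1}$ has one zero in each interval. These are all its zeros, they are simple, and they strictly interlace the $\xi_k$.

At such a zero $t$, relation (4) reads $p_{n+2}(t)=-c_0p_n(t)$ with $p_n(t)\ne0$. This is the Sturm property. It also shows that the residue of $p_{n+2}/p_{n+1}$ at $t$ is
$$-\frac{c_0\,p_n(t)}{p_{n+1}'(t)}=-\frac{c_0}{\varphi'(t)}<0 .$$
Hence (5) holds for $n+1$.

**Location.** Suppose $t\le\inf\operatorname{supp}\alpha$ or $t\ge\sup\operatorname{supp}\alpha$. One of $w=\pm(x-t)$ is nonnegative on the support, and (3) at $x=t$ gives $p_{n+1}(t)=\mp c_0p_n(t)$. Since $p_0=1$, no $p_n$ vanishes at $t$.

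**Characteristic polynomial.** If $p_n(t)=0$, then (2) applied to $xp_0,\dots,xp_{n-1}$ shows that the nonzero vector $(p_i(t)/\sqrt{h_i})_{i<n}$ is an eigenvector of $X_n$ with eigenvalue $t$. There are $n$ distinct such $t$, so $p_n(x)=\det(x-X_n)$. ∎

## 5. Proof of Theorem B

Cauchy's formula
$$\det\left[\frac1{x_i+y_j}\right]=\frac{\prod_{i<j}(x_j-x_i)(y_j-y_i)}{\prod_{i,j}(x_i+y_j)}$$
shows that the kernel is totally positive, so Sections 3 and 4 apply. Since $(x+y)K=1$, the moments of $\alpha$ and $\beta$ are finite and
$$\langle xf,g\rangle+\langle f,yg\rangle=\alpha(f)\,\beta(g). \tag{6}$$

**Part 1.** Let $n\ge1$. Multiplying (5) by $p_n$ gives
$$xp_n=p_{n+1}+bp_n+\sum_k r_k\,\frac{p_n}{x-\xi_k}.$$
Each $p_n/(x-\xi_k)$ is monic of degree $n-1$, so $\langle xp_n,q_{n-1}\rangle=h_{n-1}\sum_kr_k$. Also $\langle p_n,yq_{n-1}\rangle=h_n$. By (6),
$$\alpha(p_n)\,\beta(q_{n-1})=h_n+h_{n-1}\sum_kr_k>0. \tag{7}$$
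By symmetry, $\beta(q_n)\,\alpha(p_{n-1})>0$. Since $\alpha(1)$ and $\beta(1)$ are positive, induction shows that all $\alpha(p_n)$ and $\beta(q_n)$ are positive.

**Part 2.** Let $u_n$ be the left polynomials of $(\alpha,y\beta)$ and $v_n$ the right polynomials of $(x\alpha,\beta)$, rescaled so that
$$\alpha(u_n)=\beta(v_n)=1 .$$
Both pairs are admissible. Part 1, applied to them, shows that this rescaling is possible and keeps the leading coefficients positive. By (6),
$$\langle xu_i,v_j\rangle+\langle u_i,yv_j\rangle=1 .$$
The first term vanishes for $i<j$, by the definition of $v_j$. The second vanishes for $i>j$, by the definition of $u_i$. For $i=j$ both are positive, by Lemma 1. Therefore
$$E:=[\langle xu_i,v_j\rangle]=\begin{pmatrix}\theta_0&0&0&\cdots\\ 1&\theta_1&0&\cdots\\ 1&1&\theta_2&\cdots\\ \vdots&\vdots&\vdots&\ddots\end{pmatrix},\qquad 0<\theta_i<1 .$$
Thus $E=BH$, where $B$ is positive bidiagonal with $B_{ii}=\theta_i$ and $B_{i,i-1}=1-\theta_i$.

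Now expand $p_n$ in $u_0,\dots,u_n$, using (2) for the pair $(\alpha,y\beta)$. The coefficient of $u_k$ is a positive multiple of $\langle p_n,yg_k\rangle$, where $g_k$ is the monic right polynomial of degree $k$ of that pair. This number is $0$ for $k<n-1$ and $h_n>0$ for $k=n-1$. The coefficient of $u_n$ is positive, by comparison of leading coefficients.

So $p_n/\sqrt{h_n}=\sum_kL_{nk}u_k$ with $L$ positive bidiagonal. By symmetry, $q_n/\sqrt{h_n}=\sum_kM_{nk}v_k$ with $M$ positive bidiagonal. Hence
$$X=LEM^{\mathsf T}=LBHM^{\mathsf T}.$$

**Part 3.** Since $L,B,H,M$ are lower triangular, $X_N=L_NB_NH_NM_N^{\mathsf T}$. We drop the subscript $N$.

In a lower bidiagonal matrix $C$, two nonzero entries in positions $(i,j)$ and $(i',j')$ with $i<i'$ satisfy $j\le j'$. So only the identity permutation contributes to a minor:
$$\det C[I,J]=\prod_mC_{i_mj_m}\qquad\text{for } I=\{i_1<\dots<i_k\},\quad J=\{j_1<\dots<j_k\}. \tag{8}$$
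Nonnegative bidiagonal matrices are therefore totally nonnegative. The matrix $H$ is a product of such matrices, because it forms partial sums by adding coordinate $i-1$ to coordinate $i$ for $i=1,\dots,N-1$ in turn. By Cauchy–Binet, $E$ and $X$ are totally nonnegative.

Call two $k$-subsets $I,J$ of $\{0,\dots,N-1\}$ *neighbours* if they are equal, or if one arises from the other by lowering one element by $1$. Let $R$ be the lower of the two. Keeping a single term in Cauchy–Binet gives
$$\det X[I,J]\ \ge\ \det L[I,R]\,\det E[R,R]\,\det M[J,R]\ >\ 0,$$
by (8) and because $\det E[R,R]=\prod_{i\in R}\theta_i$.

Every $k$-subset can be lowered to $\{0,\dots,k-1\}$ in at most $k(N-k)\le N^2/4$ such steps. So any two $k$-subsets are joined by a chain of exactly $N^2$ steps between neighbours, repetitions allowed. By Cauchy–Binet again, every minor of $X^{N^2}$ is positive.

**Part 4.** The polynomial $f=p_n/\alpha(p_n)-p_{n-1}/\alpha(p_{n-1})$ has $\alpha(f)=0$. By (6), $\langle xf,q_k\rangle=-\langle f,yq_k\rangle$, which vanishes for $k\le n-3$. Now apply (2) to $xf$. ∎

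**Remark.** Total positivity of the whole bimoment matrix for $S=T=(0,\infty)$, which is Theorem 2.1 of [BGS], was not used. It follows from (1) with $f_i=x^{a_i}$ and $g_j=y^{b_j}$ for increasing exponents. Indeed, $\det[x_k^{a_i}]$ does not vanish on the connected region $0<x_1<\dots<x_n$, by Descartes' rule of signs. It is positive at $x_k=2^{k-1}$, where it is the Vandermonde determinant of the numbers $2^{a_i}$.
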